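\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\qd}{\mathfrak{q}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\hg}{\hat{\gamma}}
\newcommand{\hr}{\hat{\rho}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Arbitrary studentization under weak dependence]{Berry--Esseen bounds for arbitrary studentization under weak dependence}
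\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean of a stationary, weakly dependent sequence, studentized by an estimator of the long-run variance. The known Berry--Esseen bounds of order $n^{-1/2}$ concern explicit estimators with a deterministic bandwidth. We admit every Borel function of the first $b$ empirical autocovariances, and hence any choice of bandwidth, kernel or model based on them. For linear and for symmetric processes, $b\le n^{1/2-\epsilon}$ and every scale equivariant estimator, the Kolmogorov distance to the normal law has the exact order $|\text{bias}|+\text{mean squared error}$, up to $n^{-1/2}$. We characterize the processes with this property and give a formula valid for the others. Oversmoothing yields the optimal rate for all non-anticipating selection rules with up to $n^{1/3-\epsilon}$ lags, whereas consistent plug-in rules fail to do so. The key is a quantitative version of Basu's theorem: after one linear correction, up to $n^{1-\epsilon}$ autocorrelations are jointly independent of the mean, asymptotically in total variation. The process is assumed to be a twice differentiable function of Gaussian innovations. We show that smoothness cannot be dropped.
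\end{abstract}

\maketitle

\section{Introduction}

Let $(X_k)_{k\in\Z}$ be centred, stationary and weakly dependent, with autocovariances $\gamma(h)=\E X_0X_h$ and long-run variance $\sigma^2=\sum_{h\in\Z}\gamma(h)>0$. Given an estimator $\hs$ of $\sigma$, the accuracy of the usual tests and confidence intervals for the mean is measured by
\begin{align}\label{eq:K}
\K(\hs)=\sup_{x\in\R}\Big|\P\Big(\frac{X_1+\ldots+X_n}{\sqrt n\,\hs}\le x\Big)-\Phi(x)\Big|.
\end{align}
For independent observations and the sample variance, $\K(\hs)=O(n^{-1/2})$ by \cite{BG}. For dependent ones, expansions were obtained in \cite{GK}, \cite{La} under exponential mixing and a conditional Cram\'er condition, and in \cite{SPJ}, \cite{VR} for Gaussian series. Jirak \cite{J} reached the rate $n^{-1/2}$ under polynomial decay of dependence, for the rectangular lag window. He found that, in his range of bandwidths, this rate holds exactly when the bias of $\hs^2$ is $O(n^{-1/2})$. The bandwidth minimizing the mean squared error therefore loses the rate, and a larger one recovers it. Cai, Lu and Zhang \cite{CLZ} and Jirak and Wu \cite{JW} have since lowered the requirement to three moments, weakened the dependence conditions and treated Bartlett windows. Moderate deviations for a corrected block estimator are proved in \cite{J2}.

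In all of these results the bandwidth or block length is fixed before the data are seen. In practice it rarely is. One uses the plug-in rules of Andrews \cite{A} or Newey and West \cite{NW}, fits an autoregression \cite{Be} whose order is selected by an information criterion, or adds autocovariances until they look insignificant \cite{Ge}, \cite{Po}. The resulting estimators are often discontinuous, and they are selected from the sample that also forms the numerator. Such selection can have serious effects on inference \cite{LP}. The existing proofs do not reach these estimators, since they expand $\hs^2$ as a sum of local terms. Thus the question behind \cite{J}, namely which estimators one should studentize with, has remained open for the procedures in actual use.

The purpose of this paper is to answer it without assuming any structure of the estimator. We let $\hs$ be an \emph{arbitrary Borel function} of the empirical autocovariances up to lag $b$. Write $\Delta$ for $\log(\hs/\sigma)$, clipped to $[-1,1]$. In its simplest form, our result says that for linear processes and for symmetric nonlinear processes
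\begin{align}\label{eq:intro}
\K(\hs)+n^{-1/2}\asymp|\E\Delta|+\E\Delta^2+n^{-1/2},
\end{align}
simultaneously for all scale equivariant $\hs$ with $b\le n^{1/2-\epsilon}$. The constants do not depend on the estimator, which need not be continuous or even consistent. We also prove the following.
\begin{itemize}
\item[(a)] Relation \eqref{eq:intro} holds for all such estimators if and only if an explicit sequence $\beta$ of third order cumulants vanishes. For general processes we give a formula in which numerator and denominator interact through a single real statistic.
\item[(b)] For general processes, oversmoothing gives the rate $n^{-1/2}$ for every rule that uses at most $n^{1/3-\epsilon}$ lags and decides on lag $h$ by looking at the lags up to $h/2$.
\item[(c)] Consistent plug-in rules have the exact rate of their bias, for instance $n^{-1/3}$ for the Bartlett kernel. Moreover, no estimator covered by \eqref{eq:intro} attains both the minimax mean squared error and the rate $n^{-1/2}$ over a class with polynomial decay.
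\end{itemize}

This generality in the estimator has a price in the process. We assume that $X_k$ is a twice differentiable function of Gaussian innovations, with sufficiently many moments. For the explicit estimators treated in \cite{CLZ}, \cite{J}, \cite{JW}, those papers need much less. For arbitrary estimators some smoothness is unavoidable, since \eqref{eq:intro} fails for independent variables with three values.

For independent Gaussian data, the mean is independent of every translation invariant statistic, by Basu's theorem \cite{Ba}. We prove an approximate version for non-Gaussian dependent data and up to $n^{1-\epsilon}$ autocovariances. It rests on an integration by parts formula whose error contains no derivative of the test function. Our tools come from the Malliavin--Stein method \cite{NP} and from second order Poincar\'e inequalities \cite{Ch}. Related formulas are used for Fisher information in fixed dimension in \cite{NN}. Stein's method has been applied to asymptotic independence and to conditional laws in \cite{BM}, \cite{DT}, \cite{Pi}, \cite{Tu}. What we add is a bound of order $\sqrt{b/n}$, up to a small power of $n$, for merely measurable functions of $b$ statistics.

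Section \ref{sec:main} contains the main results and Section \ref{sec:ex} the examples. The proofs follow in Section \ref{sec:proofs}. The facts from Gaussian analysis that we use are stated in the Appendix.

\section{Main results}\label{sec:main}

{\bf Notation:} We write $|\cdot|$ for Euclidean and Hilbert norms, $\|A\|$ and $\|A\|_{\HS}$ for the operator and Hilbert--Schmidt norms, and $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide multiplicative constants. The variable $N$ is standard normal, with density $\phi$.

\medskip

Let $(\varepsilon_k)_{k\in\Z}$ be independent standard Gaussian vectors in $\R^d$, and let
\begin{align}\label{eq:shift}
X_k=g\big((\varepsilon_{k+j})_{j\in\Z}\big),\qquad k\in\Z.
\end{align}
Causality is not required. Let $D_j$ be the gradient with respect to $\varepsilon_j$. Then $D=(D_j)_{j\in\Z}$ is the Malliavin derivative, and $\mathbb{D}^{2,p}$ is the Sobolev space of variables with two derivatives in $L^p$. We measure dependence by
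\begin{align*}
\theta_j=\|D_jX_0\|_p,\qquad \theta_{ij}=\|D_iD_jX_0\|_p.
\end{align*}
By the Poincar\'e inequality, $\theta_j$ dominates Wu's physical dependence coefficient \cite{Wu} up to a constant. With $\bar X_n=n^{-1}\sum_{k=1}^nX_k$, put
\begin{align*}
\hg(h)=\frac1n\sum_{k=h+1}^n(X_k-\bar X_n)(X_{k-h}-\bar X_n),
\end{align*}
and let $W=\sqrt n\bar X_n$ and $Z_h=\sqrt n(\hg(h)-\E\hg(h))$. We denote by $\Sigma$ the covariance matrix of $Y=(W,Z_0,\ldots,Z_b)$.

\begin{ass}\label{ass}
Let $0<\eta\le1/6$ and $p\ge p_0/\eta$, where $p_0$ is a sufficiently large absolute constant. We suppose that
\begin{enumerate}
\item[\bf(A1)] $X_0\in\mathbb{D}^{2,p}$, $\E X_0=0$ and $\Theta=\sum_j(1+|j|)^{1/2}\theta_j+\sum_{i,j}\theta_{ij}<\infty$,
\item[\bf(A2)] $\sigma^2$, $\gamma(0)$ and the eigenvalues of $\Sigma$ are at least $c_0>0$,
\item[\bf(A3)] $1\le b\le n^{1-2\eta}$.
\end{enumerate}
\end{ass}

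Condition (A1) permits slow polynomial decay. Condition (A2) excludes linear relations between the mean and the autocovariances, and is verified in Section \ref{sec:ex}. The number $b$ in (A3) is the largest lag that the estimator may inspect. The bandwidth it selects can be much smaller. Unless stated otherwise, constants depend only on $\eta$, $p$, $\Theta$ and $c_0$. We abbreviate
\begin{align*}
r=n^{\eta}\sqrt{b/n}\le1.
\end{align*}

An \emph{estimator} is a random variable $\hs=\Psi(\hg(0),\ldots,\hg(b))$, where $\Psi$ is a positive Borel function that may depend on $n$. If a formula for $\hs^2$ can be nonpositive, any positive substitute may be used on that event. We put
\begin{align*}
\Delta=(-1)\vee\big(\log(\hs/\sigma)\wedge1\big),\qquad \ell(s,s')=1\wedge|\log(s/s')|.
\end{align*}
Clipping spares us moment assumptions on $\hs$. The link to the ordinary bias and mean squared error is the elementary inequality
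\begin{align}\label{eq:mse}
\Big|\Delta-\frac{\hs^2-\sigma^2}{2\sigma^2}\Big|+\Delta^2\lesssim(\hs^2-\sigma^2)^2.
\end{align}

\subsection{Kolmogorov distance}

Let $U$ be the orthogonal projection of $W$ onto the linear span of $Z_0,\ldots,Z_b$ in $L^2$, and let $\tau=\|W-U\|_2$. By (A2), $\tau^2\ge c_0$.

\begin{thm}\label{thm:all}
Under Assumption \ref{ass}, there is a constant $C$ such that for every estimator $\hs$ and every $x\in\R$
\begin{align*}
\Big|\P\Big(\frac W\hs\le x\Big)-\Phi(x)-\E\Big[\Phi\Big(\frac{x\hs-U}\tau\Big)-\Phi\Big(\frac{x\sigma-U}\tau\Big)\Big]\Big|\le C\Big(\frac1{\sqrt n}+r\|\Delta\|_2\Big).
\end{align*}
\end{thm}

The point is the product $r\|\Delta\|_2$. Both factors are typically much larger than $n^{-1/2}$, but it suffices that each is $O(n^{-1/4})$. To this accuracy, the estimator can interact with the mean only through $U$.

This interaction can often be removed as well. Call an estimator \emph{scale equivariant} if
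\begin{align*}
\hs=\sqrt{\hg(0)}\,\psi(\hr),\qquad \hr=\big(\hg(h)/\hg(0)\big)_{1\le h\le b},
\end{align*}
for a positive Borel function $\psi$ on $\R^b$. If $\hg(0)=0$, we set $\hr=0$ and $\hs=1$. Examples are lag windows with any bandwidth selected from $\hr$, Yule--Walker estimators with order selected by AIC or BIC, and thresholding or initial sequence estimators restricted to $b$ lags. Define
\begin{align*}
\kappa(h)=\sum_{k\in\Z}\E X_0X_hX_k,\qquad \lambda=\frac{\kappa(0)}{\gamma(0)},\qquad \beta_h=\frac{\kappa(h)-\lambda\gamma(h)}{\gamma(0)}.
\end{align*}
Thus $\beta_h$ is the asymptotic covariance of $W$ and $\sqrt n\hr(h)$. It vanishes if $(X_k)$ and $(-X_k)$ have the same law. It also vanishes for every linear process, however skewed. With $\beta=(\beta_1,\ldots,\beta_b)$, put
\begin{align}\label{eq:omega}
\hs_s=\sqrt{\hg(0)}\,\psi\Big(\hr+\frac{s\beta}{\sqrt n}\Big),\qquad \omega=\sup_{0\le s\le1}\|\ell(\hs_s,\hs)\|_2.
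\end{align}
The number $\omega$ measures the response of the estimator to a shift of size $n^{-1/2}$ in one fixed direction. If $\beta=0$, then $\omega=0$ for every $\psi$.

\begin{thm}\label{thm:equi}
Under Assumption \ref{ass}, there is a constant $C$ such that for every scale equivariant estimator
\begin{align*}
\sup_{x\in\R}\Big|\P\Big(\frac W\hs\le x\Big)-\E\Phi\Big(\frac{x\hs}\sigma\Big)\Big|\le C\Big(\frac1{\sqrt n}+r\|\Delta\|_2+\omega\Big).
\end{align*}
\end{thm}

In other words, we may compute as if the numerator were normal and independent of the denominator. This leads to matching upper and lower bounds.

\begin{cor}\label{cor:exact}
Let Assumption \ref{ass} hold with $b\le n^{1/2-2\eta}$. Then, uniformly over all scale equivariant estimators,
\begin{align*}
\K(\hs)+n^{-1/2}+\omega\asymp|\E\Delta|+\E\Delta^2+n^{-1/2}+\omega.
\end{align*}
In particular, \eqref{eq:intro} holds if $\beta=0$.
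\end{cor}

Suppose that $\beta=0$ and $\E(\hs^2-\sigma^2)^2=O(n^{-1/2})$. By \eqref{eq:mse}, we then have $\K(\hs)=O(n^{-1/2})$ if and only if $\E\hs^2-\sigma^2=O(n^{-1/2})$. This is the bias criterion of \cite{J}, now for all estimators. Neither the condition $\beta=0$ nor the smoothness in (A1) can be omitted.

\begin{prop}\label{prop:sharp}
Suppose that one of the following holds.
\begin{itemize}
\item[(i)] Assumption \ref{ass} holds for a fixed $b$ and all large $n$, and $\beta\ne0$.
\item[(ii)] The $X_k$ are centred versions of independent variables that are uniform on $\{0,1,\pi\}$, and $b=1$. Here $\beta=0$.
\end{itemize}
Then there are scale equivariant estimators with $|\E\Delta|+\E\Delta^2=O(n^{-1/2})$ and $\liminf_n n^{1/3}\K(\hs)>0$.
\end{prop}

We turn to the choice of the estimator. Call random weights $1\ge\hat w_1\ge\ldots\ge\hat w_b\ge0$ \emph{non-anticipating} if each $\hat w_h$ is a Borel function of $(\hg(k))_{0\le k\le h/2}$. Put $\hat w_h=0$ for $h>b$, and let
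\begin{align}\label{eq:weights}
\hs^2=\hg(0)+2\sum_{h=1}^b\hat w_h\hg(h)
\end{align}
whenever this is positive. The next result needs no condition on $\beta$ or $\omega$.

\begin{thm}\label{thm:rules}
Let Assumption \ref{ass} hold with $b\le n^{1/3-\eta}$, and suppose that $\Theta'=\sum_j|j|\theta_j+\sum_{i,j}|i|\theta_{ij}<\infty$. There is a constant $C$, depending also on $\Theta'$, such that for all non-anticipating weights
\begin{align*}
\K(\hs)\le C\Big(\frac1{\sqrt n}+\Big\|\sum_{h\ge1}(1-\hat w_h)\gamma(h)\Big\|_2\Big).
\end{align*}
\end{thm}

For example, read the autocovariances in order and stop at any stopping time $\hat m$. Compute a bandwidth $\hat b\in[2\hat m,b]$ from what has been read, in any way whatever, and take $\hat w_h=\1\{h\le\hat b\}$. These weights are non-anticipating. If $\sum_h|h|^{\ad}|\gamma(h)|<\infty$ and $\hat b\ge n^{1/(2\ad)}$, which is possible for $\ad>3/2$ and small $\eta$, the rate is $n^{-1/2}$.

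In the other direction, oversmoothing cannot be avoided by a cleverer estimator. For $\ad>1$, let $\mathcal G_\ad$ consist of the processes $X_k=\varepsilon_k+\sum_{j\ge1}a_j\varepsilon_{k-j}$ with $d=1$ and $\sum_jj^\ad|a_j|\le1/2$. On this class, the rectangular window with bandwidth $n^{1/(2\ad+1)}$ has mean squared error $O(n^{-1+1/(2\ad+1)})$.

\begin{cor}\label{cor:minimax}
Let $\hs$ be scale equivariant with $b\le n^{1/2-2\eta}$, and suppose that $\sup_{\mathcal G_\ad}\K(\hs)=O(n^{-1/2})$. Then, already for $X_k=\varepsilon_k$, there is $c>0$ such that for all large $n$
\begin{align*}
\E(\hs^2-\sigma^2)^2\ge c\,n^{-1+1/(2\ad)}.
\end{align*}
Hence $\hs^2$ misses the minimax rate by a power of $n$.
\end{cor}

This combines Corollary \ref{cor:exact} with a bias--variance inequality of the type studied in \cite{DS}. It complements the lower bounds of \cite{CLZ} and \cite{JW}, which show that for $\ad<1$ no denominator gives the rate $n^{-1/2}$.

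\subsection{Total variation distance}

The independence underlying these results can be stated by itself.

\begin{thm}\label{thm:tv}
Let Assumption \ref{ass} hold, put $\hr^{\circ}=\hr-\sigma^{-2}\bar X_n\beta$, and let $N$ be independent of $\hr^\circ$. Then
\begin{align*}
d_{TV}\big((W,\hr^\circ),(\sigma N,\hr^\circ)\big)\le Cn^{\eta}\sqrt{b/n}.
\end{align*}
\end{thm}

If $\beta=0$ and $\mathcal E$ is any event determined by the correlogram, such as passing a portmanteau test or selecting a given model, it follows that $|\P(W\le\sigma x\,|\,\mathcal E)-\Phi(x)|\le Cr/\P(\mathcal E)$. No normal approximation of $\hr$ is used or claimed. This is what allows $b\gg\sqrt n$, where the third cumulants of $Y$ are large in Hilbert--Schmidt norm even for white noise.

\section{Examples}\label{sec:ex}

We first verify Assumption \ref{ass} for two classes of models. In both cases, (A2) holds for all large $n$ and all $b$ as in (A3), with one constant $c_0$. We then evaluate the standard plug-in rules.

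\subsection{Linear processes}

Let $\zeta_k=F(\varepsilon_k)$ be centred, where $F\in C^2(\R^d)$ is not constant and $F$, $\nabla F$, $\nabla^2F$ have finite $p$-th Gaussian moments. This includes uniform, exponential, chi-square and lognormal innovations. Let $X_k=\sum_{j\in\Z}a_j\zeta_{k-j}$.

\begin{prop}\label{prop:linear}
If $\sum_j(1+|j|)^{1/2}|a_j|<\infty$ and $\sum_ja_je^{\mathrm ijt}\ne0$ for all real $t$, then {\rm(A1)} and {\rm(A2)} hold, and $\beta=0$. Hence \eqref{eq:intro} holds for every scale equivariant estimator with $b\le n^{1/2-2\eta}$.
\end{prop}

\subsection{Nonlinear autoregressions with ARCH errors}

Let $d=1$, and consider
\begin{align*}
\xi_k=\mu(\xi_{k-1})+s(\xi_{k-1})\varepsilon_k,
\end{align*}
where $\mu,s\in C^2(\R)$ have bounded first and second derivatives and $\inf s>0$. Suppose that $\sup_y\|\mu'(y)+s'(y)\varepsilon_0\|_{2p}\le\varrho$ for some $\varrho\in(0,1)$. Then there is a stationary causal solution in $L^{2p}$, see \cite{WS}. Put $X_k=\xi_k-\E\xi_k$.

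\begin{prop}\label{prop:arch}
This process satisfies {\rm(A1)}, {\rm(A2)} and $\Theta'<\infty$. If $\mu$ is odd and $s$ is even, then $\beta=0$.
\end{prop}

\subsection{Plug-in bandwidths}

Let $\mathsf k$ be an even Lipschitz kernel supported in $[-1,1]$, with $(1-\mathsf k(u))/|u|^\qd\to\mathsf k_\qd$ as $u\to0$, where $\qd\in\{1,2\}$. Suppose that $\sum_h|h|^\qd|\gamma(h)|<\infty$, and put $c_\qd=\mathsf k_\qd\sum_{h\in\Z}|h|^\qd\gamma(h)$. Let $b_n\asymp n^{1/(2\qd+1)}$, which is the order minimizing the mean squared error. Fix $L>1$, put $b=\lceil Lb_n\rceil$, and let
\begin{align*}
\hs^2=\sum_{|h|\le b}\mathsf k(h/\hat b)\hg(|h|)
\end{align*}
whenever this is positive. Here $\hat b\in[b_n/L,Lb_n]$ is any Borel function of $\hg(0),\ldots,\hg(b)$ with $\hat b/b_n\to1$ in probability. No rate of convergence is assumed. This is the form of the rules in \cite{A} and \cite{NW} for such kernels, once they are clipped to this interval.

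\begin{cor}\label{cor:plugin}
Under Assumption \ref{ass}, uniformly in $x\in\R$,
\begin{align*}
\P\Big(\frac W\hs\le x\Big)=\Phi(x)-\frac{c_\qd}{2\sigma^2}\,x\phi(x)\,b_n^{-\qd}+o(b_n^{-\qd}).
\end{align*}
If $c_\qd\neq0$, the exact rate is thus $n^{-1/3}$ for the Bartlett kernel and $n^{-2/5}$ for the Parzen kernel.
\end{cor}

\section{Proofs}\label{sec:proofs}

The proofs in \cite{CLZ} and \cite{J} absorb the linear part of $\hs^2$ into the numerator, which gives a new weakly dependent sum. A Borel function has no linear part. We proceed in the opposite way and never differentiate the estimator. Instead we look for a perturbation of the innovations that moves $W$ and leaves the autocovariances, or the autocorrelations, \emph{exactly} fixed. The standard vector field of the Malliavin--Stein method leaves them fixed only on average. We show that
\begin{itemize}
\item[(A)] its defect has Sobolev norm of order $\sqrt{b/n}$, up to a small power of $n$,
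\item[(B)] the Malliavin matrix of $Y$ is well conditioned, so that the defect can be corrected at the same cost.
\end{itemize}

We may assume that $n$ is large. For a random variable $\xi$ and a number $\alpha_n$, we write $\xi\prec\alpha_n$ if there is an absolute constant $K$ such that
\begin{align*}
\|\xi\|_q\le C_{q,\iota}\,n^\iota\alpha_n\quad\text{whenever $q\ge2$, $\iota>0$ and $p\ge K(q+1/\iota)$.}
\end{align*}
This relation is stable under sums and products, and under maxima of $O(n)$ variables obeying a uniform bound. It is applied finitely often, with $q+1/\iota$ at most an absolute multiple of $1/\eta$. This determines $p_0$.

We index the coordinates of $Y$ by $k\in\{*,0,\ldots,b\}$, so that $Y_*=W$, and put $Y_a=\langle a,Y\rangle$ for $a\in\R^{b+2}$. A subscript $k$ in place of $a$ refers to the $k$-th unit vector. Steps (A) and (B) lead to the following formula, which is proved in Section \ref{sec:ibp}.

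\begin{prop}\label{prop:ibp}
Under Assumption \ref{ass}, there is a random variable $\chi\in[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] $\P(\chi<1)\lesssim n^{-1}$. On $\{\chi>0\}$ we have $\hg(0)\ge c_0/4$, and the law of $Y$ restricted to this event is absolutely continuous.
\item[(ii)] Let $|a|\lesssim1$, and let $v\in\R^{b+2}$ be an affine function of $Y$ such that $|v-\Sigma a|+\|Dv\|_\HS\prec\sqrt{b/n}$. Then there is a random variable $R$ with $\|R\|_4\lesssim r$, vanishing on $\{\chi=0\}$, such that for all bounded Lipschitz functions $F$ on $\R^{b+2}$
\begin{align}\label{eq:ibp}
\E\,\chi\big[\langle\nabla F(Y),v\rangle-Y_aF(Y)\big]=\E F(Y)R.
\end{align}
\end{itemize}
\end{prop}

\subsection{Kolmogorov distance}

We begin with some notation and three lemmas. Let $\X=(X_1,\ldots,X_n)^\top$, let $\1\in\R^n$ be the vector of ones and $\Pi=I-\1\1^\top/n$. Let $\tilde A_h$ be the $n\times n$ matrix with entries $\1\{s-t=h\}+\1\{t-s=h\}$, and put
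\begin{align*}
\tilde A_a=\sum_{h=0}^ba_h\tilde A_h,\qquad A_a=\Pi\tilde A_a\Pi.
\end{align*}
Then $Y_a$ is the centred version of $n^{-1/2}(a_*\1^\top\X+\frac12\X^\top A_a\X)$. For $x\in\R^n$ let $\M(x)=\sup_{u\in\R}|\sum_tx_te^{\mathrm itu}|$. Parseval's identity gives $|\tilde A_ax|\le2|a|\M(x)$, and clearly $\M(\Pi x)\le2\M(x)$. Hence, for $|a|\le1$,
\begin{align}\label{eq:A}
|A_ax|\le4\M(x),\qquad\|A_a\|\lesssim\sqrt b,\qquad\|A_a\|_\HS+\|\tilde A_a\|_\HS\lesssim\sqrt n.
\end{align}
In particular, the rows of $A_a$ have norm at most $4$. Moreover,
\begin{align}\label{eq:rank}
\operatorname{rank}(\tilde A_a-A_a)\le2,\qquad\|\tilde A_a-A_a\|\le4\sum_h|a_h|.
\end{align}

\begin{lem}\label{lem:mom}
Let $X,X'$ be centred processes of the form \eqref{eq:shift}, and put $\vartheta_q(X)=\sum_j\|D_jX_0\|_q$. For $q\ge2$, $l\in\R^n$ and any $n\times n$ matrix $A$,
\begin{align*}
\|l^\top\X\|_q&\le C_q|l|\vartheta_q(X),\\
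\|\X^\top A\X'-\E\X^\top A\X'\|_q&\le C_q\|A\|_\HS\vartheta_{2q}(X)\vartheta_{2q}(X').
\end{align*}
The derivatives of these two variables obey the same bounds.
\end{lem}

\begin{proof}
By Lemma \ref{lem:poincare} and Minkowski's inequality,
\[
\|G-\E G\|_q^2\lesssim\|DG\|_q^2\le\sum_j\|D_jG\|_q^2.
\]
For $G=l^\top\X$ we have $\|D_jG\|_q\le\sum_t|l_t|\|D_{j-t}X_0\|_q$, and Young's convolution inequality gives the first claim. For the second, write
\[
D_j(\X^\top A\X')=\sum_t(A\X')_tD_jX_t+\sum_t(A^\top\X)_tD_jX_t'.
\]
Now use H\"older's inequality, the first claim with $2q$, and Young's inequality again.
\end{proof}

Together with \eqref{eq:A} and \eqref{eq:rank}, this shows that
\begin{align}\label{eq:Ya}
\|Y_a\|_{p/2}\lesssim|a|,\qquad\|\X^\top(\tilde A_a-A_a)\X\|_2\lesssim\sum_h|a_h|.
\end{align}
Conversely, $|a|\lesssim\|Y_a\|_2$ by (A2). In particular, $\|W\|_{p/2}+\|U\|_{p/2}\lesssim1$.

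\begin{lem}\label{lem:exp}
We have $\sum_h|\gamma(h)|+\sum_{h\ge0}\kappa(h)^2\lesssim1$. Uniformly in $0\le h\le b$,
\begin{gather*}
\E W^2=\sigma^2+O(n^{-1/2}),\qquad\E\hg(h)=(1-h/n)\gamma(h)+O(n^{-1}),\\
\E WZ_h=(1-h/n)\kappa(h)+O(n^{-1/2}).
\end{gather*}
Moreover, $\sup_x|\P(W\le\sigma x)-\Phi(x)|\lesssim n^{-1/2}$.
\end{lem}

\begin{proof}
Put $\bar\theta(u)=\sum_j\theta_j\theta_{j+u}$, so that $\sum_u(1+|u|)^{1/2}\bar\theta(u)\le\Theta^2$. Lemma \ref{lem:mehler} gives
\begin{align*}
|\gamma(u)|\le\bar\theta(u),\qquad|\E X_sX_tX_{t-h}|\lesssim\bar\theta(s-t)+\bar\theta(s-t+h).
\end{align*}
By \eqref{eq:Ya}, omitting $\bar X_n$ from the definition of $\hg(h)$ changes it by $O(n^{-1})$ in $L^2$. The three expansions follow, because
\begin{align*}
\frac1n\sum_{t=1}^n\sum_{s\notin[1,n]}\bar\theta(s-t)=\sum_u\frac{|u|\wedge n}n\,\bar\theta(u)\lesssim n^{-1/2}.
\end{align*}
The bound \eqref{eq:Ya} holds for any number $m<n$ of lags and gives $\sum_{h\le m}(\E WZ_h)^2\lesssim1$. Letting $n\to\infty$ and then $m\to\infty$, we obtain the bound on $\kappa$.

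Finally, let $u_W$ be as in Lemma \ref{lem:mehler}. Since $\|D_jW\|_4\le\Theta n^{-1/2}$,
\begin{align*}
\|D_i\langle DW,u_W\rangle\|_2\le2\sum_j\|D_iD_jW\|_4\|D_jW\|_4\lesssim\frac{m_i}n,\qquad m_i=\sum_{t=1}^n\sum_j\theta_{i-t,j}.
\end{align*}
We have $m_i\le\Theta$ and $\sum_im_i\le n\Theta$. The Poincar\'e inequality yields $\Var\langle DW,u_W\rangle\lesssim n^{-1}$, and the last claim follows from Lemma \ref{lem:mehler}.
\end{proof}

We use the classical solution of Stein's equation,
\begin{align*}
f_t(w)=\frac{\Phi(t\wedge w)\,\Phi(-(t\vee w))}{\phi(w)},\qquad\partial_wf_t(w)-wf_t(w)=\1\{w\le t\}-\Phi(t).
\end{align*}
Both $f_t$ and $\partial_wf_t$ are bounded by $1$, see \cite[Section 3.4]{NP}.

\begin{lem}\label{lem:stein}
For $t\ne w$ we have $(1+|t|)|\partial_tf_t(w)|\lesssim1+|w|$, and $f$ is Lipschitz in $(t,w)$.
\end{lem}

\begin{proof}
As $f_t(w)=f_{-t}(-w)$, we may take $t>w$. Then $|\partial_tf_t(w)|=\Phi(w)\phi(t)/\phi(w)$. If $w\le0$, the ratio $\Phi(w)/\phi(w)$ is bounded. If $0<w<t$, then $\phi(t)\le\phi(w)$ and $(1+t)\phi(t)\lesssim(1+w)\phi(w)$.
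\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix $x$, and put $V=(W-U)/\tau$ and $t(s)=(xs-U)/\tau$ for $s>0$. Thus $W\le xs$ if and only if $V\le t(s)$. We show that any two estimators $\hs,\hs'$ satisfy
\begin{multline}\label{eq:two}
\big|\P(W\le x\hs)-\P(W\le x\hs')-\E\big[\Phi(t(\hs))-\Phi(t(\hs'))\big]\big|\\
\lesssim n^{-1}+r\|\ell(\hs,\hs')\|_2.
\end{multline}
The theorem follows from the case $\hs'=\sigma$ and Lemma \ref{lem:exp}.

Suppose first that the two functions $\Psi$ are smooth and constant outside a compact set. Then
\begin{align*}
F=f_{t(\hs)}(V)-f_{t(\hs')}(V)
\end{align*}
is a bounded Lipschitz function of $Y$. Choose $a$ with $Y_a=V$. Since $V$ is orthogonal to all $Z_h$, we have $\Sigma a=(\tau,0,\ldots,0)$. Differentiation in this direction leaves $U$, $\hs$ and $\hs'$ fixed, and moves $V$ with unit speed. With $v=\Sigma a$, formula \eqref{eq:ibp} therefore reads
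\begin{multline}\label{eq:identity}
\E\,\chi\big[\1\{W\le x\hs\}-\Phi(t(\hs))-\1\{W\le x\hs'\}+\Phi(t(\hs'))\big]=\E FR.
\end{multline}
Every estimator is an almost sure limit of smooth ones as above. The set $\{W=x\hs\}$ is a graph over $(Z_h)_h$, so $\P(\chi>0,W=x\hs)=0$ by Proposition \ref{prop:ibp}(i). By dominated convergence, \eqref{eq:identity} holds for all estimators.

We have $s\,t'(s)=t(s)+U/\tau$. Lemma \ref{lem:stein} and $|f|\le1$ give, uniformly in $x$,
\begin{align*}
|F|\lesssim(1+|U|)(1+|V|)\,\ell(\hs,\hs').
\end{align*}
H\"older's inequality yields $|\E FR|\lesssim r\|\ell(\hs,\hs')\|_2$. Removing $\chi$ costs $O(n^{-1})$, which proves \eqref{eq:two}.
\end{proof}

In the same way, $|\Phi(t(s))-\Phi(t(s'))|\lesssim(1+|U|)\ell(s,s')$. So \eqref{eq:two} also shows that the law of the studentized mean is Lipschitz in the estimator:
\begin{align}\label{eq:lip}
\sup_x|\P(W\le x\hs)-\P(W\le x\hs')|\lesssim n^{-1}+\|\ell(\hs,\hs')\|_2.
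\end{align}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Choose $a$ with $Y_a=W$, note that $\beta_0=0$, and let
\begin{align}\label{eq:v}
v_*=\sigma^2,\qquad v_h=\lambda\hg(h)+\beta_h\hg(0),\quad0\le h\le b.
\end{align}
We check the hypothesis of Proposition \ref{prop:ibp}(ii). Lemma \ref{lem:exp} gives $|\lambda|+|\beta|\lesssim1$ and
\[
\E v_h-\E WZ_h=\frac hn\,\beta_h\gamma(0)+O(n^{-1/2}).
\]
Hence $|\E v-\Sigma a|\lesssim\sqrt{b/n}$. Furthermore, $v_h-\E v_h=n^{-1/2}(\lambda Z_h+\beta_hZ_0)$, so $|v-\E v|+\|Dv\|_\HS\prec\sqrt{b/n}$ by Lemma \ref{lem:mom}.

Write $\partial_v$ for the derivative in direction $v$ of a function of $Y$. As $\partial_v\hg(h)=v_h/\sqrt n$, we have the exact identities
\begin{align}\label{eq:flow}
\partial_vW=\sigma^2,\qquad\partial_v\log\hg(0)=\frac\lambda{\sqrt n},\qquad\partial_v\hr=\frac\beta{\sqrt n}.
\end{align}
On $\{\chi>0\}$ we have $\hg(0)\ge c_0/4$ and $|\hr(h)|\le1$. When applying \eqref{eq:ibp}, we may thus replace $\hg(0)$ by $\hg(0)\vee(c_0/8)$ and clip the $\hr(h)$ at $\pm2$. Suppose first that $\psi$ is smooth and constant outside a compact set. Then $\hr$ and $\hs_s$ become Lipschitz functions of $Y$, and by \eqref{eq:flow}
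\[
\partial_v\hs_s=\frac{\lambda}{2\sqrt n}\hs_s+\frac d{ds}\hs_s.
\]
Put $V=W/\sigma$, $t_s=x\hs_s/\sigma$ and $F=\int_0^1f_{t_s}(V)\,ds-f_x(V)$. Almost surely on $\{\chi>0\}$,
\begin{align*}
\partial_vF-WF={}&\sigma\int_0^1\big(\1\{V\le t_s\}-\Phi(t_s)\big)ds-\sigma\big(\1\{V\le x\}-\Phi(x)\big)\\
&+\frac\lambda{2\sqrt n}\int_0^1t_s\,\partial_tf_t(V)\big|_{t=t_s}\,ds+f_{t_1}(V)-f_{t_0}(V).
\end{align*}
By Lemma \ref{lem:stein}, the second line is at most $C(1+|V|)(n^{-1/2}+\ell(\hs_1,\hs))$ in absolute value, and $|F|\lesssim(1+|V|)\int_0^1\ell(\hs_s,\sigma)ds$. Formula \eqref{eq:ibp} and Lemma \ref{lem:exp} give
\begin{multline}\label{eq:avg}
\Big|\int_0^1\E\,\chi\big(\1\{W\le x\hs_s\}-\Phi(t_s)\big)ds\Big|\\
\lesssim n^{-1/2}+\|\ell(\hs_1,\hs)\|_2+r\int_0^1\|\ell(\hs_s,\sigma)\|_2\,ds.
\end{multline}

Let $\mu_s$ be the law of $\hr+s\beta/\sqrt n$. A general $\psi$ is a limit of smooth ones almost everywhere for $\mu_0+\mu_1+\int_0^1\mu_s\,ds$. Ties are negligible as in the previous proof, so \eqref{eq:avg} extends to all $\psi$. Its right side is $O(n^{-1/2}+\omega+r\|\Delta\|_2)$. On the left we remove $\chi$ and replace $\hs_s$ by $\hs$. By \eqref{eq:lip} and $|\Phi(t_s)-\Phi(t_0)|\lesssim\ell(\hs_s,\hs)$, this costs $O(n^{-1}+\omega)$.
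\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
Let $\K_0=\sup_x|\E\Phi(x\hs/\sigma)-\Phi(x)|$. The derivatives of $u\mapsto\Phi(xe^u)$ are bounded uniformly in $x$, so
\begin{align}\label{eq:taylor}
\sup_x\big|\E\Phi(x\hs/\sigma)-\Phi(x)-x\phi(x)\E\Delta\big|\lesssim\E\Delta^2.
\end{align}
Fix $0<x_1<1<x_2$ with $x_1\phi(x_1)=x_2\phi(x_2)$, and let $G(y)=\Phi(x_2y)-\Phi(x_1y)$. Then $G'>0$ on $[0,1)$, $G'<0$ on $(1,\infty)$, and $G''(1)<0$. Hence $G(1)-G(y)\gtrsim\ell(y,1)^2$ for all $y>0$. Taking $y=\hs/\sigma$ gives $\E\Delta^2\lesssim\K_0$. Together with \eqref{eq:taylor}, this shows that $\K_0\asymp|\E\Delta|+\E\Delta^2$.

Since $r\le n^{-1/4}$, we have $r\|\Delta\|_2\lesssim n^{-1/4}\sqrt{\K_0}$. Theorem \ref{thm:equi} thus yields $|\K(\hs)-\K_0|\le\K_0/2+C(n^{-1/2}+\omega)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rules}]
By Lemma \ref{lem:exp}, the right side of \eqref{eq:weights} equals $\sigma^2+\xi+B$, where
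\begin{align*}
\xi=\frac1{\sqrt n}\Big(Z_0+2\sum_{h=1}^b\hat w_hZ_h\Big),\qquad B=-2\sum_{h\ge1}(1-\hat w_h)\gamma(h)+O(b/n).
\end{align*}
The weights are monotone. Summation by parts and \eqref{eq:Ya} therefore give
\[
|\xi|\lesssim n^{-1/2}\max_{0\le k\le b}|Z_0+\ldots+Z_k|\prec\sqrt{b/n}.
\]
Consequently $\|\xi\|_4\lesssim r$ and $\|\Delta\|_2\lesssim r+\|B\|_2$. Our condition on $b$ implies $r^2\le n^{-1/2}$ and $br\le1$.

Fix $x$, and put $\varphi(u)=x(2\sigma\tau)^{-1}\phi((x\sigma-u)/\tau)$. Since $|x|\sigma\le|x\sigma-u|+|u|$, we have $|\varphi(u)|+|\varphi'(u)|\lesssim1+|u|$ uniformly in $x$. Likewise,
\begin{align*}
\Big|\Phi\Big(\frac{x\hs-U}\tau\Big)-\Phi\Big(\frac{x\sigma-U}\tau\Big)-\xi\varphi(U)\Big|\lesssim(1+U^2)(|B|+\xi^2).
\end{align*}
This follows from Taylor's formula in $\hs^2$ if $|\xi|\vee|B|\le\sigma^2/4$, and is trivial otherwise. By Theorem \ref{thm:all}, it remains to prove
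\begin{align}\label{eq:wald}
\sum_{h=1}^b|\E\hat w_h\varphi(U)Z_h|\lesssim1.
\end{align}

Fix $h\ge1$. Let $m=\lfloor h/9\rfloor$, $X_t^{(m)}=\E[X_t\,|\,\varepsilon_j,\,|j-t|\le m]$ and $\alpha_h=\vartheta_4(X-X^{(m)})$. The Poincar\'e inequality in the variables $\varepsilon_i$ with $|i|>m$ gives
\begin{align}\label{eq:mdep}
\alpha_h\lesssim\sum_{|j|>m}\theta_j+\sum_{|i|>m}\sum_j\theta_{ij}.
\end{align}
Hence $\sum_h\alpha_h\lesssim\Theta'$.

If $k\le h/2$, then for any $s,t$ one of the points $t,t-h$ has distance at least $h/4>2m$ from both $s$ and $s-k$. It also has distance $h$ from the other point of its pair. Therefore $X^{(m)}_tX^{(m)}_{t-h}$ is uncorrelated with $X^{(m)}_sX^{(m)}_{s-k}$, and likewise with $X^{(m)}_s$. For a unit vector $a$, replacing $A_a$ by $\tilde A_a$ and $X$ by $X^{(m)}$ changes $Y_a$ by $O(\sqrt{b/n}+\alpha_h)$ in $L^2$, by \eqref{eq:Ya} and Lemma \ref{lem:mom}. It follows that
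\begin{align}\label{eq:far}
|\E Z_hY_a|\lesssim(\alpha_h+r)\|Y_a\|_2\quad\text{if }Y_a\in\operatorname{span}(W,Z_k:k\le h/2).
\end{align}

Let $\hat Z_h$ be the projection of $Z_h$ onto $\operatorname{span}(Z_k:k\le h/2)$, and now choose $a$ with $Y_a=Z_h-\hat Z_h$. By \eqref{eq:far}, both $\|\hat Z_h\|_2$ and $\E UY_a=\E WY_a$ are $O(\alpha_h+r)$. The vector $\Sigma a$ vanishes in all coordinates on which $\hat w_h$ depends. Applying \eqref{eq:ibp} to $F=\hat w_h\varphi(U)$ with $v=\Sigma a$, we get
\begin{align*}
\E\,\chi\hat w_h\varphi(U)Y_a=(\E UY_a)\,\E\,\chi\hat w_h\varphi'(U)-\E\hat w_h\varphi(U)R.
\end{align*}
This holds first for smooth $\hat w_h$, and then for Borel $\hat w_h$ by bounded approximation. Removing $\chi$ costs $O(n^{-1/2})$. Thus $|\E\hat w_h\varphi(U)Z_h|\lesssim\alpha_h+r$, and summation over $h$ gives \eqref{eq:wald}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
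Let $\check\sigma=\sigma\sqrt{\hg(0)/\gamma(0)}$ and $T=W/\check\sigma$. Then $\|\ell(\check\sigma,\sigma)\|_2=O(n^{-1/2})$. We have $\K(\check\sigma)=O(n^{-1/2})$, by \eqref{eq:lip} and Lemma \ref{lem:exp} in case (i) and by \cite{BG} in case (ii). For a function $\zeta$ of $\hr$ with $|\zeta|\le1$, put
\[
\hs=\check\sigma\exp\big(n^{-1/3}(\zeta-\E\zeta)\big).
\]
This estimator satisfies $|\E\Delta|+\E\Delta^2=O(n^{-1/2})$. Let $\varphi$ be a smooth distribution function whose derivative is supported in $[1,2]$. Then $|\E\varphi(W/\hs)-\E\varphi(N)|\le\K(\hs)$, and
\begin{align*}
\E\varphi(W/\hs)-\E\varphi(T)=-n^{-1/3}\E\big[T\varphi'(T)(\zeta-\E\zeta)\big]+O(n^{-2/3}).
\end{align*}
It suffices to find $\zeta$ such that $(T,\zeta)\to(N,\tanh G)$ in law, where $(N,G)$ is centred Gaussian with nonzero covariance. Indeed, $\E[\tanh G\,|\,N]$ then has a strict constant sign on $\{N>0\}$.

In case (i), choose $h$ with $\beta_h\ne0$ and let $\zeta=\tanh(\sqrt n(\hr(h)-\gamma(h)/\gamma(0)))$. The vector $(W,Z_0,Z_h)$ is asymptotically normal, by approximation with $X^{(m)}$, see \eqref{eq:mdep} and Lemma \ref{lem:mom}. The delta method gives $\E NG=\beta_h/\sigma$.

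In case (ii), let $n_0,n_1,n_2$ count the three values. They are positive with probability tending to one. If we replace $\pi$ by an indeterminate $z$, then $\hg(0)$ and $\hg(1)$ become polynomials $P_0,P_1\in\mathbb Q[z]$ of degree at most two, and
\[
n^2P_0(z)=n_0n_1+n_0n_2z^2+n_1n_2(z-1)^2
\]
has no real zero. Since $\pi$ is transcendental, the number $\hr(1)$ determines the rational function $P_1/P_0$. Unless this function is constant, it determines $P_0$ up to a factor, hence the counts, and hence $W$. If it is constant, its values at $z=0$ and $z=1$ agree. These are the lag one autocorrelations of two i.i.d. indicator sequences whose mutual correlation is $1/2$. Their difference, multiplied by $\sqrt n$, is asymptotically normal with variance $3/2$, so they agree with probability $o(1)$. Thus there is a function $\zeta$ of $\hr(1)$ that equals $\tanh W$ with probability tending to one.
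\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
The proof of Proposition \ref{prop:linear} shows that Assumption \ref{ass} holds uniformly on $\mathcal G_\ad$, with $\beta=0$. By Corollary \ref{cor:exact}, $|\E\Delta|+\E\Delta^2\le C_1n^{-1/2}$ on $\mathcal G_\ad$ for some $C_1>0$.

Put $t=8C_1n^{-1/2}$ and $m=\lfloor(2t)^{-1/\ad}\rfloor$. Let $\P_0$ be the law of the sample under white noise. Let $\P_1$ correspond to $a_j=(t/m)\1\{j\le m\}$. This process lies in $\mathcal G_\ad$ and has $\sigma=1+t$. Its covariance matrix is $I+Q$ with $\|Q\|_\HS^2\lesssim nt^2/m\to0$. Hence
\begin{align*}
\E_0\Big(\frac{d\P_1}{d\P_0}-1\Big)^2=\det(I-Q^2)^{-1/2}-1\lesssim\frac{nt^2}m.
\end{align*}
Let $\Delta_0,\Delta_1$ be the versions of $\Delta$ for $\sigma=1$ and $\sigma=1+t$. Then $\Delta_0\ge\Delta_1$, and $\Delta_0-\Delta_1=\log(1+t)$ if $|\Delta_1|\le1/2$. For large $n$, it follows that
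\[
\E_1\Delta_0-\E_0\Delta_0\ge t/2-2C_1n^{-1/2}=t/4.
\]
The Cauchy--Schwarz inequality gives $\E_0\Delta_0^2\gtrsim m/n$. Since $m\asymp n^{1/(2\ad)}$, the claim follows from \eqref{eq:mse}.
\end{proof}

\subsection{Concentration of the Malliavin matrix}

Let $\mathfrak H=\ell^2(\Z;\R^d)$, and write $|u|_\infty=\sup_j|u_j|$ for sequences and vectors. Let $\mathsf B:\mathfrak H\to\R^n$ and $J:\mathfrak H\to\R^{b+2}$ be the Jacobians of $\X$ and $Y$. The Malliavin matrix of $Y$ is $\Gamma=JJ^\top$. For $y\in\R^n$ put $\mathsf S(y)=\sum_ty_tD^2X_t$, and let $y_a=a_*\1+A_a\X$. The chain rule gives
\begin{align}\label{eq:DY}
DY_a=n^{-1/2}\mathsf B^\top y_a,\qquad H_a:=D^2Y_a=n^{-1/2}\big(\mathsf B^\top A_a\mathsf B+\mathsf S(y_a)\big).
\end{align}

By Bernstein's inequality, the supremum defining $\M(x)$ is at most twice the maximum over a fixed grid of $O(n)$ points. For a random vector $x\in\R^n$, this implies
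\begin{align}\label{eq:grid}
\|\M(x)\|_q\lesssim n^{1/2+1/q}\sup_{|z|=1}\|z^\top x\|_q.
\end{align}
With maxima taken over $1\le t\le n$, define
\begin{align*}
\Lambda=1+\frac{\M(\X)}{\sqrt n}+\max_t|X_t|+\sum_j\max_t|D_{t+j}X_t|+\sum_{i,j}\max_t|D_{t+i}D_{t+j}X_t|.
\end{align*}
By (A1), \eqref{eq:grid} and Lemma \ref{lem:mom}, we have $\|\Lambda\|_p\lesssim n^{1/p}$. Hence $\Lambda\prec1$.

We split $\mathsf B$ into its diagonals, indexed by $j$. We split $\mathsf S(y)$ into the parts indexed by $(i,j)$, where this part has the block $y_tD_{t+i}D_{t+j}X_t$ in position $(t+i,t+j)$. Each part has at most one nonzero block in every row and column. The triangle inequality then gives
\begin{equation}\label{eq:diag}
\begin{gathered}
\|\mathsf B\|\le\Lambda,\qquad|\mathsf B^\top y|_\infty\le\Lambda|y|_\infty,\qquad\|\mathsf S(y)\|\le\Lambda|y|_\infty,\\
\|\mathsf S(y)\|_\HS\le\Lambda|y|,\qquad|\mathsf S(y)u|\le\Lambda|y||u|_\infty.
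\end{gathered}
\end{equation}
By \eqref{eq:A}, $|y_a|\lesssim\sqrt n\Lambda$ for all $|a|\le1$. For coordinate vectors we also have $|y_k|_\infty\lesssim\Lambda$ and $\|A_k\|\le2$. So \eqref{eq:DY} and \eqref{eq:diag} yield
\begin{align}\label{eq:basic}
\|J\|+\sup_{|a|\le1}\|H_a\|_\HS\lesssim\Lambda^2,\qquad\max_k\big(|DY_k|_\infty+\|H_k\|\big)\lesssim\frac{\Lambda^2}{\sqrt n}.
\end{align}

For a general unit vector $a$, the norm $\|H_a\|$ can be as large as $\sqrt{b/n}$. Using this bound would restrict us to $b\ll\sqrt n$. The next lemma shows that $H_a$ acts on the vectors $DY_k$, on average over $k$, as if its norm were $n^{-1/2}$.

\begin{lem}\label{lem:key}
Let $\tilde\varepsilon$ be an independent copy of $\varepsilon=(\varepsilon_j)_j$, and let $0\le\varsigma\le1$. Let a prime denote evaluation at $\varsigma\varepsilon+\sqrt{1-\varsigma^2}\,\tilde\varepsilon$. Then, uniformly in $\varsigma$,
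\begin{align*}
\sup_{|a|\le1}\sum_k|H_a'DY_k|^2\prec\frac bn.
\end{align*}
\end{lem}

\begin{proof}
Put $x_k=\mathsf B'DY_k\in\R^n$. By \eqref{eq:DY},
\begin{align*}
\sqrt n\,H_a'DY_k=\mathsf B'^\top A_a(x_k-\E x_k)+\mathsf B'^\top A_a\E x_k+\mathsf S'(y_a')DY_k.
\end{align*}
We bound the three terms uniformly in $|a|\le1$. By \eqref{eq:diag} and \eqref{eq:basic}, the last one has norm at most $\Lambda'|y_a'||DY_k|_\infty\lesssim\Lambda'^2\Lambda^2\prec1$.

For the first term, let $z\in\R^n$ be a unit vector. The gradient of $z^\top x_k=\langle\mathsf B'^\top z,DY_k\rangle$ with respect to $(\varepsilon,\tilde\varepsilon)$ has norm at most
\begin{align*}
|\mathsf S'(z)DY_k|+|H_k\mathsf B'^\top z|\le\Lambda'\big(|DY_k|_\infty+\|H_k\|\big)\prec n^{-1/2}.
\end{align*}
The Poincar\'e inequality and \eqref{eq:grid} give $\M(x_k-\E x_k)\prec1$. By \eqref{eq:A}, it follows that $\sup_{|a|\le1}|A_a(x_k-\E x_k)|\prec1$.

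For the second term, let $e\in\R^{b+2}$ be a deterministic unit vector. The rows of $A_e$ have bounded norm, so the coordinates of $y_e$ are bounded in $L^4$ by Lemma \ref{lem:mom}. By \eqref{eq:DY}, $\sup_j\|D_jY_e\|_2\lesssim n^{-1/2}$. For each $t$ we obtain
\begin{align*}
\Big|\sum_ke_k\E(x_k)_t\Big|=\big|\E\langle(DX_t)',DY_e\rangle\big|\le\sum_j\theta_{j-t}\|D_jY_e\|_2\lesssim n^{-1/2}.
\end{align*}
Taking the supremum over $e$, squaring and summing over $t$ gives $\sum_k|\E x_k|^2\lesssim1$. Therefore $\sum_k|A_a\E x_k|^2\lesssim\|A_a\|^2\lesssim b$.

Since $\|\mathsf B'\|\prec1$ and there are $b+2$ indices $k$, the three bounds prove the lemma.
\end{proof}

Let $\partial_i$ run through the partial derivatives with respect to all real coordinates of $\varepsilon$, and put
\begin{align*}
\nu^2=\Big\|\sum_i(\partial_i\Gamma)^2\Big\|=\sup_{|a|=1}\sum_i|(\partial_i\Gamma)a|^2.
\end{align*}

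\begin{lem}\label{lem:gamma}
We have $\nu\prec\sqrt{b/n}$ and $\P(\lambda_{\min}(\Gamma)<c_0/2)\lesssim n^{-1}$.
\end{lem}

\begin{proof}
Since $(\Gamma a)_k=\langle DY_k,DY_a\rangle$,
\begin{align*}
\nu^2=\sup_{|a|=1}\sum_k|H_kDY_a+H_aDY_k|^2\prec\frac bn,
\end{align*}
by \eqref{eq:basic} and Lemma \ref{lem:key} with $\varsigma=1$. The matrix inequality in Lemma \ref{lem:poincare} gives $\|\Gamma-\E\Gamma\|\prec\sqrt{b/n}\le n^{-\eta}$. By the Poincar\'e inequality in $L^2$ and (A2),
\[
a^\top(\E\Gamma)a=\E|DY_a|^2\ge\E Y_a^2\ge c_0|a|^2.
\]
Markov's inequality with $\iota=\eta/2$ and $q=2/\eta$ completes the proof.
\end{proof}

\subsection{Integration by parts}\label{sec:ibp}

\begin{proof}[Proof of Proposition \ref{prop:ibp}]
Let $\chi_0$ vanish on $(-\infty,c_0/4]$, equal $1$ on $[c_0/2,\infty)$, and be linear in between. Put
\[
\chi=\chi_0\big(\lambda_{\min}(\Gamma)\wedge\hg(0)\big).
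\]
Part (i) follows from Lemma \ref{lem:gamma}, Chebyshev's inequality for $\hg(0)$, and Lemma \ref{lem:bh}. The eigenvalue $\lambda_{\min}(\Gamma)$ is the infimum of $a^\top\Gamma a$ over countably many unit vectors, and $|D(a^\top\Gamma a)|\le\nu$ for each of them. Therefore
\begin{align}\label{eq:chi}
|D\chi|\lesssim\nu+n^{-1/2}\|J\|\prec\sqrt{b/n}.
\end{align}

Let $u=u_{Y_a}$ be the field from Lemma \ref{lem:mehler}. It satisfies $D^*u=Y_a$, $\E Ju=\Sigma a$ and $|u|\prec1$. We have $D(Ju)_k=H_ku+(Du)DY_k$, and $Du$ is an average of the operators $\varsigma H_a'$. By \eqref{eq:basic}, Lemma \ref{lem:key} and Minkowski's inequality, $\|D(Ju)\|_\HS\prec\sqrt{b/n}$. The Poincar\'e inequality gives the same bound for $|Ju-\Sigma a|$. Hence the defect $c=v-Ju$ satisfies
\begin{align}\label{eq:defect}
|c|+\|Dc\|_\HS\prec\sqrt{b/n}.
\end{align}

We now correct the field. Put $z=\Gamma^{-1}c$ and $w=\chi J^\top z$. Raising the eigenvalues of $\Gamma$ to at least $c_0/8$ before inverting does not change $w$, and makes the inverse a Lipschitz function of $\Gamma$. So $w$ is Malliavin differentiable. On $\{\chi>0\}$ we have $\|\Gamma^{-1}\|\le4/c_0$ and $\partial_iz=\Gamma^{-1}(\partial_ic-(\partial_i\Gamma)z)$. On this event, therefore,
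\begin{align*}
|z|\lesssim|c|,\qquad\|Dz\|_\HS\lesssim\|Dc\|_\HS+\nu|c|.
\end{align*}
Since $J^\top z=\sum_kz_kDY_k$, we also have
\begin{align*}
\|D(J^\top z)\|_\HS\le|z|\sup_{|e|\le1}\|H_e\|_\HS+\|J\|\,\|Dz\|_\HS.
\end{align*}
Combining these bounds with \eqref{eq:basic}, \eqref{eq:chi} and \eqref{eq:defect}, we obtain $|w|+\|Dw\|_\HS\prec\sqrt{b/n}$. By Lemma \ref{lem:meyer},
\begin{align*}
R=D^*w-\langle D\chi,u\rangle\prec\sqrt{b/n},
\end{align*}
and $R$ vanishes on $\{\chi=0\}$. In particular, $\|R\|_4\lesssim r$.

The corrected field $\chi u+w$ satisfies
\begin{align*}
J(\chi u+w)=\chi v,\qquad D^*(\chi u+w)=\chi Y_a+R.
\end{align*}
For $F\in C^1$ with $F$ and $\nabla F$ bounded, duality gives
\begin{align*}
\E\,\chi\langle\nabla F(Y),v\rangle=\E\langle D(F(Y)),\chi u+w\rangle=\E F(Y)(\chi Y_a+R),
\end{align*}
which is \eqref{eq:ibp}. If $F$ is only bounded and Lipschitz, its mollifications converge uniformly, and their gradients converge boundedly and Lebesgue almost everywhere. By part (i), \eqref{eq:ibp} passes to the limit.
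\end{proof}

\subsection{Total variation distance}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
It suffices to consider test functions $\varphi\in C_c^\infty(\R\times\R^b)$ with $|\varphi|\le1$. The function
\begin{align*}
f(w,y)=\frac1{\phi(w)}\int_{-\infty}^w\big(\varphi(u,y)-\E\varphi(N,y)\big)\phi(u)\,du
\end{align*}
is Lipschitz, is bounded by $\sqrt{2\pi}$, and solves $\partial_wf-wf=\varphi(w,y)-\E\varphi(N,y)$. Apply \eqref{eq:ibp} to $F=f(W/\sigma,\hr^\circ)$, with $Y_a=W$, with $v$ from \eqref{eq:v}, and with $\hr$ modified as after \eqref{eq:flow}. By \eqref{eq:flow}, $\partial_v\hr^\circ=0$. Hence
\begin{align*}
\sigma\,\E\,\chi\big[\varphi(W/\sigma,\hr^\circ)-\varphi(N,\hr^\circ)\big]=\E FR=O(r),
\end{align*}
where $N$ is independent of the innovations. Removing $\chi$ costs $O(n^{-1})$.
\end{proof}

\subsection{Examples}

For both models we show that
\begin{align}\label{eq:Q}
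\Var\big(l^\top\X+\tfrac12\X^\top A\X\big)\ge c\big(|l|^2+\|A\|_\HS^2\big)
\end{align}
for some $c>0$, all $n$, all $l\in\R^n$ and all symmetric $A$. This implies (A2). Indeed, the case $A=0$ gives $\gamma(0)\wedge\sigma^2\ge c$. By \eqref{eq:rank},
\[
\|A_a\|_\HS\ge\big(\sqrt{2(n-b)}-C\sqrt b\big)\Big(\sum_{h=0}^ba_h^2\Big)^{1/2},
\]
so $\E Y_a^2\ge c|a|^2$ once $b/n$ is small. In the next two proofs, constants depend on the model.

\begin{proof}[Proof of Proposition \ref{prop:linear}]
We have $\theta_j+\theta_{jj}\lesssim|a_{-j}|$, and $\theta_{ij}=0$ for $i\ne j$. This gives (A1). We may assume $\E\zeta_0^2=1$. Then $\kappa(h)=(\E\zeta_0^3)(\sum_ja_j)\gamma(h)$, so $\beta=0$.

Write $\X=M\zeta$ with $M:\ell^2(\Z)\to\R^n$. The eigenvalues of $MM^\top$ are at least $\min_t|\sum_ja_je^{\mathrm ijt}|^2>0$. With $l'=M^\top l$ and $A'=M^\top AM$, the left side of \eqref{eq:Q} equals
\begin{align*}
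\sum_i\Var\big(l_i'\zeta_0+\tfrac12A_{ii}'\zeta_0^2\big)+\sum_{i<j}(A_{ij}')^2.
\end{align*}
As $F$ is continuous and not constant, the support of $\zeta_0$ has more than two points. Thus $(\zeta_0,\zeta_0^2)$ has an invertible covariance matrix. The display is therefore $\gtrsim|l'|^2+\|A'\|_\HS^2\gtrsim|l|^2+\|A\|_\HS^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arch}]
Put $M_k=\mu'(\xi_{k-1})+s'(\xi_{k-1})\varepsilon_k$. For $i\le j<k$,
\begin{gather*}
D_j\xi_j=s(\xi_{j-1}),\qquad D_iD_j\xi_j=s'(\xi_{j-1})D_i\xi_{j-1},\qquad D_j\xi_k=M_kD_j\xi_{k-1},\\
D_iD_j\xi_k=M_kD_iD_j\xi_{k-1}+\big(\mu''(\xi_{k-1})+s''(\xi_{k-1})\varepsilon_k\big)D_i\xi_{k-1}D_j\xi_{k-1}.
\end{gather*}
Conditioning on the past and iterating, we get $\|D_j\xi_k\|_{2p}\lesssim\varrho^{k-j}$ and $\|D_iD_j\xi_k\|_p\lesssim\varrho^{k-i}$. These bounds hold uniformly for the recursions started from $0$ at a finite time. By weak compactness in $\mathbb D^{2,p}$, they pass to the stationary limit. This proves (A1) and $\Theta'<\infty$. If $\mu$ is odd and $s$ is even, the process is symmetric, so $\beta=0$.

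Let $e_t\in\mathfrak H$ have the entry $1/s(\xi_{t-1})$ at position $t$, the entry $-M_{t+1}/s(\xi_t)$ at position $t+1$, and zeros elsewhere. The recursion shows that $\langle DX_k,e_t\rangle=\1\{k=t\}$. Let $Q$ be the variable in \eqref{eq:Q}, normalized by $|l|^2+\|A\|_\HS^2=1$, and put $y=l+A\X$. Then $|y|^2=\langle DQ,\sum_ty_te_t\rangle$. Lemma \ref{lem:mom} gives
\[
\E\Big|\sum_ty_te_t\Big|^2\lesssim\sum_t\|y_t\|_4^2\lesssim1,
\]
so $(\E|y|^2)^2\lesssim\E|DQ|^2$. Next, $D^2Q=\mathsf B^\top A\mathsf B+\mathsf S(y)$, and Young's inequality gives $\E\|D^2Q\|_\HS^2\lesssim1$ as in Lemma \ref{lem:mom}. The Cauchy--Schwarz inequality in the chaos expansion of $Q$ yields
\begin{align*}
(\E|DQ|^2)^2\le\Var Q\,\big(\E|DQ|^2+\E\|D^2Q\|_\HS^2\big)\lesssim\Var Q.
\end{align*}
Hence $\Var Q\gtrsim(\E|y|^2)^4$. For $A=0$, this says that the eigenvalues of $\Cov(\X)$ are bounded below. It follows that $\E|y|^2=|l|^2+\operatorname{tr}(A\Cov(\X)A)\gtrsim1$ for all $A$, which proves \eqref{eq:Q}.
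\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plugin}]
Put $\delta_n=b_n^{-\qd}\asymp\sqrt{b/n}$ and $\hat t=\hat b/b_n$. For $t\in[1/L,L]$, let
\[
\hat v(t)=\sum_{|h|\le b}\mathsf k\Big(\frac h{tb_n}\Big)\hg(|h|),\qquad\xi(t)=\hat v(t)-\E\hat v(t).
\]
By Lemma \ref{lem:exp} and dominated convergence, $\E\hat v(t)=\sigma^2-c_\qd t^{-\qd}\delta_n+o(\delta_n)$ uniformly in $t$. By \eqref{eq:Ya}, $\|\xi(t)\|_4=O(\delta_n)$ uniformly in $t$, and the same holds for $\xi'(t)$ at almost every $t$. Moreover,
\begin{align*}
|\xi(\hat t)-\xi(1)|\le|\hat t-1|^{3/4}\Big(\int_{1/L}^L\xi'(t)^4dt\Big)^{1/4}.
\end{align*}
It follows that $\|\hat v(\hat t)-\hat v(1)\|_2=o(\delta_n)$ and $\P(|\hat v(1)-\sigma^2|>\sigma^2/2)=O(\delta_n^4)$.

Let $\check\sigma^2=\hat v(1)$ if this is positive, and $\check\sigma^2=\hg(0)$ otherwise. Then $\|\ell(\hs,\check\sigma)\|_2=o(\delta_n)$. By \eqref{eq:lip}, it suffices to treat the scale equivariant estimator $\check\sigma$. The shift in \eqref{eq:omega} changes $\hat v(1)$ by at most $C\hg(0)n^{-1/2}\sum_{h\le b}|\beta_h|$. As $(\beta_h)\in\ell^2$ and $b\to\infty$, this gives $\omega=o(\delta_n)$. By \eqref{eq:mse}, the estimator $\check\sigma$ has $\E\Delta=-c_\qd\delta_n/(2\sigma^2)+o(\delta_n)$ and $\E\Delta^2=O(\delta_n^2)$. Since $r\to0$ and $n^{-1/2}=o(\delta_n)$, Theorem \ref{thm:equi} and \eqref{eq:taylor} give the claim.
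\end{proof}

\appendix

\section{}

We collect the known results on functionals of $\varepsilon=(\varepsilon_j)_{j\in\Z}$ that were used above. The first follows from the Maurey--Pisier inequality \cite[Theorem 2.2]{Ps}. For the matrix case it is combined with the noncommutative Khintchine inequality \cite{Lu}; see also \cite{HT}.

\begin{lem}\label{lem:poincare}
Let $q\ge2$, and let $G\in\mathbb D^{1,q}$ take values in $\R^m$. Then $\|G-\E G\|_q\le C_q\big\|\|DG\|_\HS\big\|_q$, where $C_q$ depends only on $q$, and $C_2=1$. If $G$ takes values in the symmetric $m\times m$ matrices, then
\begin{align*}
\big\|\|G-\E G\|\big\|_q\le C\sqrt{q+\log m}\;\Big\|\big\|\textstyle\sum_i(\partial_iG)^2\big\|^{1/2}\Big\|_q.
\end{align*}
\end{lem}

Let $D^*$ be the divergence, that is, the adjoint of $D$. The next lemma combines Mehler's formula with the basic Malliavin--Stein bound, see \cite[Sections 2.8, 2.9 and 5.1]{NP}. Primes are as in Lemma \ref{lem:key}, and $\tilde\E$ integrates over $\tilde\varepsilon$.

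\begin{lem}\label{lem:mehler}
For centred $G\in\mathbb D^{2,2}$, put $u_G=\int_0^1\tilde\E(DG)'\,d\varsigma$. Then $D^*u_G=G$ and $Du_G=\int_0^1\varsigma\,\tilde\E(D^2G)'\,d\varsigma$. For $H\in\mathbb D^{1,2}$,
\begin{align*}
\E GH=\E\langle DH,u_G\rangle,\qquad|\E GH|\le\sum_j\|D_jG\|_2\|D_jH\|_2.
\end{align*}
For every $\sigma>0$, $\sup_x|\P(G\le\sigma x)-\Phi(x)|\le2\sigma^{-2}\E|\sigma^2-\langle DG,u_G\rangle|$.
\end{lem}

Meyer's inequality and the local properties below are in \cite[Sections 1.3 and 1.5]{Nu}.

\begin{lem}\label{lem:meyer}
For $q\ge2$ and $w\in\mathbb D^{1,q}(\mathfrak H)$, we have $\|D^*w\|_q\le C_q\big\||w|+\|Dw\|_\HS\big\|_q$, and $D^*w=0$ almost surely on $\{w=0\}$. For $G\in\mathbb D^{1,4}$ and $w\in\mathbb D^{1,4}(\mathfrak H)$, we have $D^*(Gw)=GD^*w-\langle DG,w\rangle$, and $DG=0$ almost surely on $\{G=0\}$.
\end{lem}

The last result is the Bouleau--Hirsch criterion, see \cite[Section 2.1.3]{Nu}.

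\begin{lem}\label{lem:bh}
Let $Y$ be a random vector with coordinates in $\mathbb D^{1,2}$ and Malliavin matrix $\Gamma$. Then $\P(Y\in E,\,\det\Gamma>0)=0$ for every Lebesgue null set $E$.
\end{lem}

\end{document}
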